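\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\pf}{p(d,\mathrm{forest})}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ep}{\varepsilon}

\title{Acyclic transversals and complexes of induced forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree at most $d$ whose vertices are partitioned into parts of size at least $3d/4$. We prove that one vertex can be chosen from each part so that the chosen vertices induce a forest. The constant $3/4$ is best possible. This solves the acyclic transversal problem of Szab\'o and Tardos, exactly when $d\not\equiv 3\pmod 4$ and to within one otherwise. The proof rests on a sharp lower bound for the homological connectivity of the complex of induced forests in terms of the fractional total domination number. We obtain a sharp bound for the $2$-independence complex as well. It shows that parts of size $5d/4$ force a transversal whose components have at most two vertices, and we give a construction showing that size $17d/16-O(1)$ is necessary.
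\end{abstract}

\section{Introduction}

A \emph{transversal} of a graph $G$ with a partition $V(G)=V_1\sqcup\dots\sqcup V_t$ is a set containing exactly one vertex of each part. Conditions that force an independent transversal go back to Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES}. They have been applied to linear arboricity \cite{Alon}, list colouring \cite{Haxell} and hypergraph matchings \cite{AH}. Haxell \cite{Haxell} proved that parts of size $2d$ suffice in graphs of maximum degree $d$, and Szab\'o and Tardos \cite{ST} proved that parts of size $2d-1$ do not. Haxell's theorem has a topological explanation: domination numbers of $G$ bound the connectivity of its independence complex from below \cite{ABM,AH,M01,M03}.

Smaller parts suffice if the transversal may span a few edges. Let $\pf$ be the least positive integer $m$ such that every graph of maximum degree at most $d$, partitioned into parts of size at least $m$, has a transversal inducing a forest. Define $p(d,r)$ in the same way for transversals all of whose components have at most $r$ vertices. The function $p(d,r)$ was first studied by Haxell, Szab\'o and Tardos \cite{HST}, and the acyclic problem was introduced by Szab\'o and Tardos \cite{ST}. These papers give the following bounds.

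\begin{theorem}[\cite{HST,ST}]\label{thm:old}
Let $d\ge 2$.
\begin{itemize}
\item[(i)] $\pf\le d$, and $\pf\ge 3d/4$ if $d$ is even.
\item[(ii)] $d\le p(d,r)\le d+\lfloor d/r\rfloor$ for every $r\ge1$.
\end{itemize}
\end{theorem}

As far as we know, neither the gap between $3d/4$ and $d$ for forests nor the gap between $d$ and $3d/2$ for $r=2$ has been narrowed since. We close the first gap and narrow the second from both sides. The upper bounds come from the following complexes.

\begin{definition}
The \emph{forest complex} $\F(G)$ consists of the sets $\sigma\subseteq V(G)$ such that the induced subgraph $G[\sigma]$ is a forest. The \emph{$2$-independence complex} $\ind_2(G)$ (see \cite{PS,ST}) consists of the sets $\sigma$ such that every component of $G[\sigma]$ has at most two vertices. The \emph{homological connectivity} of a complex $K$ is
\[
\eta(K)=\min\{k:\tilde H_{k-1}(K;\mathbb R)\ne0\},
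\]
with $\eta(K)=\infty$ if there is no such $k$.
\end{definition}

\begin{definition}
The \emph{fractional total domination number} $\gamma^*(G)$ is the minimum of $\sum_v f(v)$ over all $f:V(G)\to[0,\infty)$ with $\sum_{u\sim v}f(u)\ge1$ for every vertex $v$. It is $\infty$ if $G$ has an isolated vertex.
\end{definition}

If $G$ has $n$ vertices and maximum degree at most $d$, then summing the constraints gives $\gamma^*(G)\ge n/d$. Equality holds when $G$ is $d$-regular.

\begin{example}\label{ex:sharp}
The complex $\F(C_3)$ is a circle. The facets of $\ind_2(C_5)$ are the five sets $\{i,i+1,i+3\}$, and they form a M\"obius band. Both constructions turn disjoint unions into joins. Hence $t$ disjoint triangles have $\eta(\F)=2t$ and $\gamma^*=3t/2$, while $t$ disjoint pentagons have $\eta(\ind_2)=2t$ and $\gamma^*=5t/2$.
\end{example}

Our first result says that these examples are extremal. The other two concern transversals.

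\begin{theorem}[See Theorem \ref{thm:homin}]\label{thm:hom}
For every graph $G$,
\begin{itemize}
\item[(i)] $\eta(\F(G))\ge\frac43\gamma^*(G)$;
\item[(ii)] $\eta(\ind_2(G))\ge\frac45\gamma^*(G)$.
\end{itemize}
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:forestin}]\label{thm:forest}
For every $d\ge2$ we have $\lceil(3d-1)/4\rceil\le\pf\le\lceil3d/4\rceil$. In particular, $\pf=\lceil3d/4\rceil$ whenever $d\not\equiv3\pmod4$.
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:twoin}]\label{thm:two}
For every $d\ge4$ we have $\frac{17}4\lfloor d/4\rfloor\le p(d,2)\le\lceil5d/4\rceil$. In particular, $p(4,2)=5$, and $p(d,2)>d$ for all large $d$.
\end{theorem}

For $d\equiv3\pmod4$, Theorem \ref{thm:forest} leaves two consecutive values. Theorem \ref{thm:two} does not determine the asymptotics of $p(d,2)$. Szab\'o and Tardos \cite{ST} already showed that the topological method has limitations for bounded components, and by Example \ref{ex:sharp} the constant $4/5$ behind our upper bound cannot be increased.

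Theorem \ref{thm:hom} is proved by applying local inequalities to a harmonic chain. This strategy is due to Garland \cite{Garland}. It was used for independence complexes by Aharoni, Berger and Meshulam \cite{ABM}, and for complexes whose minimal non-faces have bounded size by Lew \cite{Lew}. The minimal non-faces of $\F(G)$ are the induced cycles of $G$, which can be arbitrarily long. We handle them with quadratic forms that record which components of a face a new vertex is attached to.

Section \ref{sec:prel} fixes notation and recalls the topological Hall theorem. Theorem \ref{thm:hom} is proved in Section \ref{sec:hom}, and Theorems \ref{thm:forest} and \ref{thm:two} are proved in Section \ref{sec:trans}.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple. We write $u\sim v$ for adjacency and $N(u)$ for the set of neighbours of $u$. For $\sigma\subseteq V(G)$, put $d_\sigma(u)=|N(u)\cap\sigma|$, and let $e(\sigma)$ be the number of edges of $G[\sigma]$. We abbreviate $\sigma\cup\{u\}$ and $\sigma\setminus\{u\}$ to $\sigma+u$ and $\sigma-u$. Two disjoint sets are \emph{completely joined} if all edges between them are present.

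A \emph{complex} $K$ on a nonempty finite set $V$ is a family of subsets, called \emph{faces}, which contains all singletons and is closed under taking subsets. For $W\subseteq V$, the faces contained in $W$ form the complex $K[W]$. Note that $\F(G)[W]=\F(G[W])$, and likewise for $\ind_2$.

\begin{definition}
For a face $\rho\in K$ and an arbitrary set $\tau\subseteq V$, let
\[
U(\rho)=\{u\in V\setminus\rho:\rho+u\in K\},\qquad Z(\tau)=\{u\in\tau:\tau-u\in K\}.
\]
\end{definition}

If $\tau\in K$, then $Z(\tau)=\tau$. Distinct vertices $u,v\in\tau$ both lie in $Z(\tau)$ if and only if $\rho=\tau-u-v$ is a face and $u,v\in U(\rho)$.

Fix a linear order on $V$, and for $u\notin\rho$ put $[\rho,u]=(-1)^{|\{x\in\rho:\,x<u\}|}$. Reduced real homology is computed from the vector space with basis $K$, including the empty face, and the boundary map $\partial\sigma=\sum_{u\in\sigma}[\sigma-u,u]\,(\sigma-u)$. We use the inner product in which the faces are orthonormal. For distinct $u,v\notin\rho$,
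\begin{equation}\label{eq:sign}
[\rho+v,u]\,[\rho+u,v]=-[\rho,u]\,[\rho,v].
\end{equation}

The following result is stated in this form in \cite[Section 5]{ABM}.

\begin{theorem}[Topological Hall theorem \cite{AH,M01}]\label{thm:hall}
Let $K$ be a complex on $V_1\sqcup\dots\sqcup V_t$. If $\eta(K[\bigcup_{i\in I}V_i])\ge|I|$ for every nonempty $I\subseteq\{1,\dots,t\}$, then some face of $K$ contains exactly one vertex of each $V_i$.
\end{theorem}

\section{Proof of Theorem \ref{thm:hom}}\label{sec:hom}

Let $G$ be a graph with $n\ge1$ vertices and maximum degree at most $d$, where $d\ge1$. Let $K$ be a complex on $V=V(G)$, and let $\theta,q>0$. Suppose that for each $\rho\in K$ we are given a real symmetric matrix $\Phi_\rho$ indexed by $U(\rho)$. For $\tau\subseteq V$, define a symmetric matrix $M_\tau$ indexed by $Z(\tau)$ by
\[
M_\tau(u,u)=d_\tau(u)-\theta,\qquad M_\tau(u,v)=\Phi_{\tau-u-v}(u,v)\quad(u\ne v).
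\]

\begin{lemma}\label{lem:crit}
Assume that the following conditions hold.
\begin{itemize}
\item[(a)] $\Phi_\rho(u,u)\le d_\rho(u)-\theta$ for all $\rho\in K$ and $u\in U(\rho)$.
\item[(b)] If $\rho\in K$ and $\sum_{u\in U(\rho)}q^{d_\rho(u)}b_u=0$, then $b\tp\Phi_\rho b\ge0$.
\item[(c)] If $\tau\in K$ and $\sum_{u\in\tau}q^{d_\tau(u)}a_u=0$, then $a\tp M_\tau a\ge0$.
\item[(d)] If $\tau\notin K$, then $M_\tau$ is positive semidefinite.
\end{itemize}
Then $\eta(K)\ge\theta n/d$.
\end{lemma}

\begin{proof}
Suppose that $\tilde H_{k-1}(K;\mathbb R)\ne0$. Since $K$ has a vertex, $k\ge1$. Let $E$ be the invertible linear map $\sigma\mapsto q^{e(\sigma)}\sigma$, and put $\partial_q=E^{-1}\partial E$, so that
\[
\partial_q\sigma=\sum_{u\in\sigma}[\sigma-u,u]\,q^{d_\sigma(u)}(\sigma-u).
\]
The homology of $\partial_q$ is isomorphic to that of $\partial$. Hence there is a nonzero chain $z=\sum_\sigma z(\sigma)\sigma$, supported on faces with $k$ vertices, which lies in the kernel of $\partial_q$ and is orthogonal to its image.

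For every face $\rho$ with $k-1$ vertices and every set $\tau$ with $k+1$ vertices, define
\[
b^\rho_u=[\rho,u]\,z(\rho+u)\quad(u\in U(\rho)),\qquad
a^\tau_u=[\tau-u,u]\,z(\tau-u)\quad(u\in Z(\tau)).
\]
The coefficient of $\rho$ in $\partial_qz$ is zero, so $b^\rho$ satisfies the linear condition in (b). If $\tau\in K$, then $\langle z,\partial_q\tau\rangle=0$, so $a^\tau$ satisfies the linear condition in (c). Thus (b), (c) and (d) give
\begin{equation}\label{eq:total}
\sum_\tau(a^\tau)\tp M_\tau a^\tau+\sum_\rho(b^\rho)\tp\Phi_\rho b^\rho\ge0.
\end{equation}
The off-diagonal terms $(\tau,u,v)$ of the first sum correspond bijectively to the off-diagonal terms $(\rho,u,v)$ of the second, through $\tau=\rho+u+v$. Corresponding matrix entries are equal, and $a^\tau_ua^\tau_v=-b^\rho_ub^\rho_v$ by \eqref{eq:sign}. So all these terms cancel. By (a), what remains of \eqref{eq:total} is
\begin{align*}
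0&\le\sum_\sigma z(\sigma)^2\Big(\sum_{u\notin\sigma}(d_\sigma(u)-\theta)+\sum_{u\in\sigma}\Phi_{\sigma-u}(u,u)\Big)\\
&\le\sum_\sigma z(\sigma)^2\sum_{u\in V}(d_\sigma(u)-\theta)\le(kd-\theta n)\,\|z\|^2 .
\end{align*}
The last step uses $\sum_{u\in V}d_\sigma(u)=\sum_{v\in\sigma}|N(v)|\le kd$. Hence $k\ge\theta n/d$.
\end{proof}

We apply the lemma first to the $2$-independence complex, where the verification is short.

\begin{proposition}\label{prop:two}
$\eta(\ind_2(G))\ge4n/(5d)$.
\end{proposition}

\begin{proof}
Take $\theta=4/5$, $q=\sqrt{3/8}$ and
\[
\Phi_\rho(u,v)=\tfrac12|N(u)\cap N(v)\cap\rho|-\tfrac45\,q^{d_\rho(u)+d_\rho(v)}.
\]
A vertex $u\in U(\rho)$ has at most one neighbour in $\rho$, and such a neighbour is isolated in $G[\rho]$. The entry $\Phi_\rho(u,u)$ is $-4/5$ if $d_\rho(u)=0$ and $1/5$ if $d_\rho(u)=1$, so (a) holds. The first term of $\Phi_\rho$ is a Gram matrix and the second vanishes on the vectors in (b), so (b) holds.

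Let $\tau$ be a face. Adding $\frac45q^{d_\tau(u)+d_\tau(v)}$ to every entry $M_\tau(u,v)$ does not change the value of the form on the vectors in (c). The resulting form is $\frac12\sum(a_u-a_v)^2$, summed over the edges $uv$ of $G[\tau]$. This proves (c).

Now let $\tau$ be a non-face with $Z(\tau)\neq\emptyset$. Then $G[\tau]$ has exactly one component $T$ with at least three vertices, and $T$ contains $Z(\tau)$. In particular, the diagonal of $M_\tau$ is positive, so we may assume that $Z(\tau)$ contains distinct vertices $u,v$. Applying the first paragraph to $\rho=\tau-u-v$ leaves three possibilities for $T$.
\begin{itemize}
\item $T$ is a path $xyx'$. Then $a\tp M_\tau a=\frac15(a_x+a_{x'}-4qa_y)^2$.
\item $T$ is a triangle. Then $M_\tau$ has diagonal entries $6/5$ and other entries $1/5$.
\item $T$ is a path on four vertices with inner vertices $u,v$. Then $Z(\tau)=\{u,v\}$, the diagonal entries are $6/5$, and the other entries are $-3/10$.
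\end{itemize}
In each case $M_\tau$ is positive semidefinite. So (d) holds and Lemma \ref{lem:crit} applies.
\end{proof}

For the next three lemmas, let $K=\F(G)$, $\theta=4/3$ and $q=1$. Define
\[
\ep_j=\max\Big\{0,\frac{j-3}{j+1}\Big\},\quad w_j=45+70\ep_j\quad(j\ge1),\qquad \delta_j=w_j-w_{j-1}\quad(j\ge2).
\]
Thus
\begin{equation}\label{eq:w}
w_1=w_2=w_3=45,\qquad w_4=59,\qquad 45\le w_j<115,\qquad 0\le\delta_j\le14 .
\end{equation}

Let $\rho\in\F(G)$. For $u\in U(\rho)$, write $S_u=N(u)\cap\rho$ and $j_u=|S_u|$. The vertices of $S_u$ lie in distinct components of $G[\rho]$. For $u,v\in U(\rho)$, let $c(u,v)$ be the number of components that meet both $S_u$ and $S_v$, so that $c(u,u)=j_u$. Put
\[
w_\rho(u)=\begin{cases}
0&\text{if }S_u=\emptyset,\\
30&\text{if $S_u$ consists of a single isolated vertex of $G[\rho]$},\\
w_{j_u}&\text{otherwise.}
\end{cases}
\]
To each $x\in\rho$ we assign a positive definite matrix $\beta_x$, with rows and columns indexed by $\{1,2\}$:
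\[
\beta_x=\begin{pmatrix}46&22\\22&20\end{pmatrix}\text{ if $x$ is isolated in $G[\rho]$},\qquad
\beta_x=\begin{pmatrix}16&0\\0&20\end{pmatrix}\text{ otherwise.}
\]
For $u,v\in U(\rho)$, possibly equal, let
\begin{align*}
A_\rho(u,v)&=\begin{cases}14&\text{if }j_u=j_v=c(u,v)=1,\\0&\text{otherwise,}\end{cases}\\
B_\rho(u,v)&=\sum_{x\in S_u\cap S_v}\beta_x\big(\min\{j_u,2\},\min\{j_v,2\}\big),\\
C_\rho(u,v)&=70(1-\ep_{j_u})(1-\ep_{j_v})\binom{c(u,v)}2,
\end{align*}
where $\ep_0=0$. Finally, define $\Phi_\rho$ by
\begin{equation}\label{eq:Phi}
120\,\Phi_\rho(u,v)=w_\rho(u)+w_\rho(v)-160+A_\rho(u,v)+B_\rho(u,v)+C_\rho(u,v).
\end{equation}
On a long cycle, $A$ will act on adjacent vertices, $B$ on vertices at distance two, and $C$ on all non-adjacent pairs. The factor $120$ only clears denominators. We write $L_\tau=120M_\tau$, so that $L_\tau(u,u)=120d_\tau(u)-160$.

\begin{lemma}\label{lem:ab}
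Conditions (a) and (b) of Lemma \ref{lem:crit} hold.
\end{lemma}

\begin{proof}
The matrix $A_\rho$ is a sum of positive semidefinite matrices of rank at most one, with one summand for each component of $G[\rho]$. The same is true of $C_\rho$, with one summand for each pair of components. The matrix $B_\rho$ is positive semidefinite because every $\beta_x$ is. The remaining terms of \eqref{eq:Phi} contribute nothing to $b\tp\Phi_\rho b$ when $\sum b_u=0$. This proves (b).

For (a), put $j=j_u$. We must show that $2w_\rho(u)+(A_\rho+B_\rho+C_\rho)(u,u)\le120j$. The left side is $0$ for $j=0$. For $j=1$ it is $60+14+46$ or $90+14+16$, and both equal $120$. For $j=2$ it is $200$. For $j\ge3$ it is
\[
90+140\,\frac{j-3}{j+1}+20j+560\,\frac{j(j-1)}{(j+1)^2}\le90+30(j-3)+20j+70j=120j,
\]
where we used $(j+1)^2-8(j-1)=(j-3)^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:c}
Condition (c) of Lemma \ref{lem:crit} holds.
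\end{lemma}

\begin{proof}
Let $G[\tau]$ be a forest. Write $d_u=d_\tau(u)$ and $\bar w(u)=w_{\tau-u}(u)$, and set
\[
R(u,v)=L_\tau(u,v)+160-\bar w(u)-\bar w(v)\qquad(u,v\in\tau).
\]
Then $a\tp Ra=a\tp L_\tau a$ whenever $\sum a_u=0$, so it suffices to show that $R$ is positive semidefinite. We have $R(u,u)=120d_u-2\bar w(u)$. For $u\ne v$ and $\rho=\tau-u-v$, we have $c(u,v)\le1$ because $G[\tau]$ has no cycle. Hence
\[
R(u,v)=\Delta(u,v)+\Delta(v,u)+A_\rho(u,v)+B_\rho(u,v),\qquad\text{where }\Delta(u,v)=w_\rho(u)-\bar w(u).
\]
All four terms vanish if $u$ and $v$ lie in different components of $G[\tau]$. We may therefore restrict $R$ to a single component $T$.

If $T$ is a vertex, the form is $0$. If $T$ is an edge $uv$, it is $60(a_u-a_v)^2$. If $T$ is a path $uxv$, it is $30(a_u+a_v-2a_x)^2+30a_x^2$.

Assume that $T$ has at least four vertices. Then $\bar w(u)=w_{d_u}$ for every vertex $u$ of $T$. Call a vertex \emph{inner} if it is not a leaf. Call it a \emph{stem} if it has degree two and is adjacent to a leaf; the other neighbour of a stem is inner. For distinct $u,v$ in $T$, the definitions give the following values.
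\begin{itemize}
\item If $u\sim v$ and $u$ is a leaf, then $\Delta(u,v)=-45$.
\item If $u\sim v$ and $u$ is inner, then $\Delta(u,v)=-\delta_{d_u}$, except that $\Delta(u,v)=-15$ when $u$ is a stem and $v$ is its inner neighbour.
\item If $u\not\sim v$, then $\Delta(u,v)=0$, except that $\Delta(u,v)=-15$ when $u$ is the leaf neighbour and $v$ is the inner neighbour of the same stem.
\item $A_\rho(u,v)$ is $14$ if $u$ and $v$ are both leaves, and $0$ otherwise.
\item $B_\rho(u,v)=0$ unless $u$ and $v$ have a common neighbour $x$. In that case it is $16$ if both are leaves, since $x$ then has a third neighbour, and $20$ if both are inner. If exactly one is a leaf, it is $22$ when $x$ is a stem and $0$ otherwise.
\end{itemize}
The diagonal entry at a leaf is $30=14+16$.

For an inner vertex $u$, let $\lambda_u$ and $s_u$ be the sums of $a_v$ over the leaf neighbours and the inner neighbours of $u$, respectively. Let $i_u$ be the number of inner neighbours. Collecting the entries above gives
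\[
a\tp Ra=14\Big(\sum_{v\text{ leaf}}a_v\Big)^2+\sum_{u\text{ inner}}Q_u,
\]
where for a stem $u$
\[
Q_u=\begin{pmatrix}\lambda_u&a_u&s_u\end{pmatrix}
\begin{pmatrix}16&-45&7\\-45&130&-15\\7&-15&20\end{pmatrix}
\begin{pmatrix}\lambda_u\\a_u\\s_u\end{pmatrix},
\]
and for every other inner vertex $u$
\[
Q_u=16\lambda_u^2+20s_u^2+(120d_u-2w_{d_u}-20i_u)a_u^2-2(45+\delta_{d_u})\lambda_ua_u-2\delta_{d_u}s_ua_u .
\]
In both cases $20i_ua_u^2$ has been subtracted from $R(u,u)a_u^2$, because it is supplied by the terms $20s_v^2$ at the inner neighbours $v$ of $u$.

It remains to see that every $Q_u$ is nonnegative. The $3\times3$ matrix has leading principal minors $16$, $55$ and $580$, so it is positive definite. If $d_u=2$ and $u$ is not a stem, then $Q_u=20s_u^2+110a_u^2$. If $d_u\ge3$, we complete the squares in $\lambda_u$ and $s_u$ and use $i_u\le d_u$. It is then enough that
\[
100d_u-2w_{d_u}\ge\frac{(45+\delta_{d_u})^2}{16}+\frac{\delta_{d_u}^2}{20}.
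\]
For $d_u=3$ this reads $210\ge2025/16$. For $d_u\ge4$, by \eqref{eq:w}, the left side is at least $270$ and the right side is less than $228$.
\end{proof}

\begin{lemma}\label{lem:d}
Condition (d) of Lemma \ref{lem:crit} holds.
\end{lemma}

\begin{proof}
Suppose that $G[\tau]$ contains a cycle. Write $L=L_\tau$, $Z=Z(\tau)$ and $d_u=d_\tau(u)$. The set $Z$ consists of the vertices that lie on every cycle of $G[\tau]$. These have degree at least two, so $L(u,u)\ge80$, and we may assume that $|Z|\ge2$.

Take distinct $u,v\in Z$ and let $\rho=\tau-u-v$. Each component of $G[\rho]$ that meets both $S_u$ and $S_v$ gives exactly one $u$--$v$ path in $G[\tau]$. The only other possible $u$--$v$ path is the edge $uv$. These paths are internally disjoint, and the cycles of $G[\tau]$ are exactly the unions of two of them. If there are at least three paths, then $Z=\{u,v\}$ and $c(u,v)\ge2$. Otherwise $G[\tau]$ has a unique cycle, and $Z$ is its vertex set.

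We also record that whenever $c(u,v)\ge2$, including the case $u=v$, formula \eqref{eq:Phi} becomes
\begin{equation}\label{eq:far}
120\,\Phi_\rho(u,v)=70\ep_{j_u}\ep_{j_v}+20|S_u\cap S_v|+70(1-\ep_{j_u})(1-\ep_{j_v})\Big(\binom{c(u,v)}2-1\Big).
\end{equation}

\textbf{Case 1.} $Z=\{u,v\}$ and $c(u,v)\ge2$.

We have $|S_u\cap S_v|\le c(u,v)\le\min\{j_u,j_v\}$. Hence each term of \eqref{eq:far} is nonnegative and at most the geometric mean of the corresponding terms for $(u,u)$ and $(v,v)$. By the Cauchy--Schwarz inequality and condition (a),
\[
M_\tau(u,v)^2\le\Phi_\rho(u,u)\,\Phi_\rho(v,v)\le M_\tau(u,u)\,M_\tau(v,v).
\]

\textbf{Case 2.} $G[\tau]$ has a unique cycle, and its length is at least four.

For $u\in Z$, put $e_u=\ep_{d_u}$. Let $h_u=0$ if $d_u=2$, and $h_u=1$ otherwise. If $u,v\in Z$ are distinct and non-adjacent, then $c(u,v)=2$. By \eqref{eq:far}, $L(u,v)$ is then $70e_ue_v$ plus $20$ times the number of their common neighbours, all of which lie on the cycle. If $u\sim v$, then $c(u,v)=1$, there is no common neighbour, and the rest of the cycle is a path on at least two vertices. Hence
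\[
L(u,v)=w_{d_u-1}+w_{d_v-1}-160+14(1-h_u)(1-h_v)=-g_u-g_v+14h_uh_v,
\]
where $g_u=73+14h_u-w_{d_u-1}$.

Let $s_u$ be the sum of $a_v$ over the two neighbours of $u$ on the cycle. For an edge $uv$ of the cycle, put $\kappa_{uv}=14h_uh_v-70e_ue_v$. Then
\begin{align*}
a\tp La={}&70\Big(\sum_{u\in Z}e_ua_u\Big)^2+20\sum_{u\in Z}\Big(s_u-\frac{g_u}{20}a_u\Big)^2\\
&+\sum_{u\in Z}\Big(120d_u-200-70e_u^2-\frac{g_u^2}{20}\Big)a_u^2+2\sum_{uv}\kappa_{uv}a_ua_v,
\end{align*}
where the last sum is over the edges of the cycle. By \eqref{eq:w}, we have the following bounds.
\[
\begin{array}{c|c|c|c}
d_u&120d_u-200-70e_u^2&|g_u|&|\kappa_{uv}|\\\hline
2&40&28&0\\
3&160&42&\le14\\
\ge4&\ge210&\le42&\le56
\end{array}
\]
Now $40>28^2/20$, $160>42^2/20+2\cdot14$ and $210>42^2/20+2\cdot56$. So the second line of the expression for $a\tp La$ is a diagonally dominant form, and $a\tp La\ge0$.

\textbf{Case 3.} The unique cycle is a triangle $uvx$, with $d_u\le d_v\le d_x$.

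When two vertices of the triangle are deleted, the third is their only common neighbour, and it becomes isolated exactly when its degree is two. Also $c=1$ for each pair.

If $d_x=2$, then $L$ has diagonal entries $80$ and other entries $60-160+14+46=-40$. This matrix is positive semidefinite.

If $d_v=2<d_x$, then $L(u,v)=90-160+14+16=-40$. The entries $L(u,x)$ and $L(v,x)$ both equal $y=30+w_{d_x-1}-160+22$, and $|y|\le63$. Since $63^2<20\cdot200$,
\[
a\tp La\ge60(a_u-a_v)^2+20(a_u+a_v)^2+2y(a_u+a_v)a_x+200a_x^2\ge0 .
\]

Finally, let $d_v\ge3$. Then $L(v,x)=w_{d_v-1}+w_{d_x-1}-140$ lies in $[-50,90]$. If also $d_u\ge3$, then all off-diagonal entries lie in this interval and all diagonal entries are at least $200$, so $L$ is diagonally dominant. If $d_u=2$, then $L(u,v)=w_{d_v-1}-115$ and $L(u,x)=w_{d_x-1}-115$ lie in $[-70,0]$. The terms of $a\tp La$ that involve $a_u$ therefore sum to at least
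\[
-\tfrac1{80}\big(L(u,v)a_v+L(u,x)a_x\big)^2\ge-123\,(a_v^2+a_x^2).
\]
After this estimate, a form in $a_v$ and $a_x$ remains. If $d_v=3$, its diagonal entries are at least $77$ and $|L(v,x)|\le50$. If $d_v\ge4$, they are at least $197$ and $|L(v,x)|\le90$. In both cases it is nonnegative.
\end{proof}

To pass from the maximum degree to $\gamma^*$, we use vertex duplication as in \cite[Section 4]{ABM}.

\begin{theorem}\label{thm:homin}
For every graph $G$,
\begin{itemize}
\item[(i)] $\eta(\F(G))\ge\frac43\gamma^*(G)$;
\item[(ii)] $\eta(\ind_2(G))\ge\frac45\gamma^*(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(\mathcal K,\theta)$ be $(\F,4/3)$ or $(\ind_2,4/5)$. By Lemmas \ref{lem:crit}, \ref{lem:ab}, \ref{lem:c} and \ref{lem:d} in the first case, and by Proposition \ref{prop:two} in the second, every graph $H$ of maximum degree at most $D$ satisfies
\begin{equation}\label{eq:deg}
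\eta(\mathcal K(H))\ge\theta\,|V(H)|/D .
\end{equation}
By linear programming duality, $\gamma^*(G)$ is the supremum of $\sum_v\mu(v)$ over all positive rational weights $\mu$ with $\sum_{u\sim v}\mu(u)\le1$ for every $v$. Fix such a $\mu$ and a common denominator $D$ of its values. Form $H$ by replacing each vertex $v$ with an independent set of $D\mu(v)$ copies, and completely joining the sets that come from adjacent vertices. Then $H$ has maximum degree at most $D$.

The projection $V(H)\to V(G)$ sends faces of $\mathcal K(H)$ to faces of $\mathcal K(G)$, since the image of $\sigma$ induces a graph isomorphic to an induced subgraph of $H[\sigma]$. Choosing one copy of each vertex gives a simplicial right inverse. Thus $\mathcal K(G)$ is a retract of $\mathcal K(H)$, and \eqref{eq:deg} gives
\[
\eta(\mathcal K(G))\ge\eta(\mathcal K(H))\ge\theta\sum_v\mu(v).
\]
Taking the supremum over $\mu$ completes the proof.
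\end{proof}

\section{Transversals}\label{sec:trans}

We begin with two general statements, one for upper bounds and one for lower bounds. Since $\eta$ is an integer or $\infty$, the first follows at once from Theorems \ref{thm:hall} and \ref{thm:homin}.

\begin{cor}\label{cor:hall}
Let $V(G)=V_1\sqcup\dots\sqcup V_t$, and write $G_I=G[\bigcup_{i\in I}V_i]$.
\begin{itemize}
\item[(i)] If $\gamma^*(G_I)>\frac34(|I|-1)$ for every nonempty $I$, then some transversal induces a forest.
\item[(ii)] If $\gamma^*(G_I)>\frac54(|I|-1)$ for every nonempty $I$, then some transversal induces a graph whose components have at most two vertices.
\end{itemize}
\end{cor}

The second is the construction method of Haxell and Wdowinski \cite{HW}, which generalizes that of Szab\'o and Tardos \cite{ST}. We include its short proof. Fix a class of graphs closed under taking induced subgraphs. Call a vertex-partitioned graph \emph{bad} if its maximum degree is at most $d$ and no transversal induces a member of the class.

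\begin{lemma}\label{lem:join}
Let $H$ be a bad graph with $t$ parts, each of size at most $m$, such that $|V(H)|>(t-1)m$. Then there is a bad graph all of whose parts have size at least $m$.
\end{lemma}

\begin{proof}
Define the \emph{deficit} of a partitioned graph as the sum of $\max\{m-|P|,0\}$ over its parts $P$. The deficit of $H$ is $D=tm-|V(H)|<m$. Let $G$ be a bad graph of minimum deficit, and suppose that it has a part $P$ with $|P|<m$.

In the disjoint union of $G$ and $H$, dissolve the part $P$ and distribute its vertices among the parts of $H$, filling those of size less than $m$ first. A transversal of the new graph contains a transversal of $G$ if it meets $P$, and a transversal of $H$ if it does not. So the new graph is bad. Its deficit is smaller than that of $G$, because $\max\{D-|P|,0\}<m-|P|$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:forestin}
For every $d\ge2$ we have $\lceil(3d-1)/4\rceil\le\pf\le\lceil3d/4\rceil$. In particular, $\pf=\lceil3d/4\rceil$ whenever $d\not\equiv3\pmod4$.
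\end{theorem}

\begin{proof}
If $G$ has maximum degree at most $d$ and all parts have size at least $3d/4$, then $\gamma^*(G_I)\ge|V(G_I)|/d\ge\frac34|I|$. The upper bound follows from Corollary \ref{cor:hall}(i).

The lower bound is that of \cite{ST}, adapted to both parities. For $d\in\{2,3\}$ it equals $2$, and is shown by a triangle with singleton parts. For $d\ge4$, let $H$ be the complete tripartite graph with parts of sizes $\lfloor d/2\rfloor$, $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. It has maximum degree $d$ and $n=\lfloor3d/2\rfloor$ vertices, and every transversal is a triangle. The number $m=\lceil n/2\rceil-1$ satisfies $m\ge\lceil d/2\rceil$ and $n>2m$. Lemma \ref{lem:join} gives $\pf\ge\lceil n/2\rceil=\lceil(3d-1)/4\rceil$.
\end{proof}

\begin{remark}
The lower bound uses only that a triangle is not a forest. The same two bounds therefore hold for transversals inducing a bipartite graph, and for transversals of girth at least $g$, for any $g\ge4$.
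\end{remark}

\begin{theorem}\label{thm:twoin}
For every $d\ge4$ we have $\frac{17}4\lfloor d/4\rfloor\le p(d,2)\le\lceil5d/4\rceil$. In particular, $p(4,2)=5$, and $p(d,2)>d$ for all large $d$.
\end{theorem}

We first describe the building block of the construction. For $s\ge1$, take disjoint independent sets $Y_1,X,X^*,Y_2$ of sizes $s,3s,3s,s$, and completely join consecutive sets in this list. Put $Y=Y_1\cup Y_2$. Any three vertices $x\in X$, $x^*\in X^*$ and $y\in Y$ induce a path, because $x\sim x^*$ and $y$ is adjacent to exactly one of them. The vertices of $X\cup X^*$ have degree $4s$, but those of $Y$ have degree only $3s$. We use this spare degree to link two blocks.

\begin{proof}[Proof of Theorem \ref{thm:twoin}]
The upper bound follows from Corollary \ref{cor:hall}(ii) and $\gamma^*(G_I)\ge|V(G_I)|/d$.

For the lower bound, let $s=\lfloor d/4\rfloor$. Take two disjoint copies of the block, with sets $X,X^*,Y$ and $\bar X,\bar X^*,\bar Y$. Add an independent set $W$ of $s$ new vertices, completely joined to $Y\cup\bar Y$. The resulting graph $H$ is $4s$-regular and has $17s$ vertices. Split $X^*$ into a set $P$ of size $s$ and a set $P'$ of size $2s$, and give $H$ the five parts
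\[
X,\qquad Y,\qquad P\cup\bar X,\qquad P'\cup\bar Y,\qquad \bar X^*\cup W,
\]
of sizes $3s$, $2s$, $4s$, $4s$ and $4s$.

Let $T$ be a transversal. It meets $X$ and $Y$, so if it meets $X^*$, then it contains a path on three vertices. Otherwise $T$ meets both $\bar X$ and $\bar Y$. If it also meets $\bar X^*$, then it again contains such a path. In the remaining case $T$ contains a vertex of $W$, which is adjacent to the vertices of $T$ in $Y$ and $\bar Y$. Hence every transversal has a component with at least three vertices.

The number $m=\lceil17s/4\rceil-1$ satisfies $m\ge4s$ and $17s>4m$. By Lemma \ref{lem:join}, $p(d,2)\ge m+1\ge17s/4$.
\end{proof}

\end{document}
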